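\documentclass{amsart}
\usepackage{amssymb, enumerate}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem*{quotedtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cO{\mathcal{O}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\renewcommand\H{\operatorname{H}}
\newcommand\ad{\operatorname{ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\pt{\mathrm{pt}}

\begin{document}

\title{The caustic of generically semisimple quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how a generically semisimple big quantum cohomology ring degenerates
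in codimension one. Our main result shows that the degeneration need not be of
type $A_2$: there are smooth rational threefolds for which arbitrarily many
idempotents collide along a whole component of the caustic, and whose quantum
cohomology ring is therefore not normal. We also prove that this cannot happen
if a torus acts with finitely many orbits of dimension at most one.
\end{abstract}

\subjclass[2020]{14N35; 53D45; 14L30}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a smooth complex projective variety $X$, and let $N$ be the dimension of
its cohomology. The big quantum cohomology of $X$ is a family of
$N$-dimensional algebras; suppose that its generic member is semisimple. The
members that are not semisimple form a hypersurface, called the \emph{caustic}.
The canonical coordinates of Dubrovin (\cite{dubrovin}) break down there, and
so do all the formulas that are written in terms of them.

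For the Frobenius manifold of an isolated hypersurface singularity, the picture
at a general point of the caustic is as simple as it can be: exactly two
idempotents collide, in the way they do for the singularity $A_2$.
Equivalently, the discriminant is reduced. This local model is the basis of
Milanov's proof that the total ancestor potential of a singularity is analytic
(\cite{milanov}), and of Janda's study of the tautological relations that come
from semisimple cohomological field theories (\cite{janda}).

This paper is concerned with the question whether the same picture always holds
in quantum cohomology. For arbitrary Frobenius manifolds it does not: the
dihedral groups $I_2(m)$ give counterexamples when $m>3$, and in the Frobenius
manifold attached to the Chazy equation three idempotents collide along a
divisor. However, these examples do not extend to genus one, because their
$G$-function is singular (\cite{dz}). For collisions of two idempotents there
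is a general result of this kind, due to Hertling.

\begin{quotedtheorem}[{\cite[Theorem~14.6]{hertling}}]
Suppose that a simply connected generically semisimple Frobenius manifold is of
type $I_2(m)\times A_1^{N-2}$ at the general points of its caustic. Then its
$G$-function extends across the caustic if and only if $m=3$, that is, if and
only if the type is $A_2\times A_1^{N-2}$.
\end{quotedtheorem}

There is also direct evidence for a positive answer. The big quantum cohomology
ring is regular for Grassmannians of isotropic lines (\cite{cmps}), and more
generally for coadjoint varieties (\cite{ps}); and a positive answer is
equivalent to the weaker property of normality
(Proposition~\ref{prop:normal}).

Nevertheless, the answer is negative, and there is not even a bound on the
number of idempotents that can collide.

\begin{maintheorem}\label{main:example}
For each even integer $d\ge 6$ there is a smooth projective rational threefold
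$X$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item The big quantum cohomology of $X$ is generically semisimple.
\item At the geometric generic point of one of the components of the caustic,
the quantum cohomology algebra has a local factor of dimension
$\binom{d-1}{2}+5$, in which the fifth power of the maximal ideal is zero.
\end{enumerate}
In particular the big quantum cohomology ring of $X$ is singular in codimension
one, even after the Novikov variables are inverted.
\end{maintheorem}

The threefold is a conic bundle, obtained by blowing up a single smooth rational
curve in a $\PP^1$-bundle over a rational surface $Y$. Its discriminant curve
$D\subseteq Y$ is such that $K_Y+\frac12D$ is nef. The local factor is a
cohomological counterpart of the Clifford component in Kuznetsov's
decomposition of the derived category of a conic bundle (\cite{kuznetsov}); the
comparison of such components with factors of quantum cohomology is one of the
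themes of \cite{kkpy}. The only Gromov--Witten invariants that we compute are
those of curves in the fibers. The others are controlled by linearizing an Euler
vector field that acts on one factor only.

In the opposite direction, we show that the answer is positive when there is
enough symmetry.

\begin{maintheorem}\label{main:torus}
Suppose that a torus acts on a smooth projective variety $X$ with finitely many
fixed points and finitely many one-dimensional orbits. Then the big quantum
cohomology ring of $X$ is normal after the Novikov variables are inverted.
Hence its discriminant is reduced, and exactly two idempotents collide along
each component of the caustic.
\end{maintheorem}

The proof rests on the principle, which goes back to Chang and Skjelbred
(\cite{cs}), that what happens at a prime of height one is governed by the
subtori of codimension one. We do not know whether it is enough to assume that
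the fixed points are finite in number.

\subsection*{Description of contents}
Section~\ref{sec:notation} fixes the notation. In
Section~\ref{sec:preliminary} we collect some facts on derivations, and relate
normality to the shape of the caustic. Theorem~\ref{main:example} is proved in
Section~\ref{sec:conic} and Theorem~\ref{main:torus} in
Section~\ref{sec:torus}; these two sections are independent of each other.

\section{Notations and conventions}\label{sec:notation}

All varieties are smooth, connected and projective over $\CC$, and their
cohomology is spanned by algebraic classes. Cohomology has complex coefficients
unless we say otherwise, and the \emph{degree} of a class is half of its
cohomological degree.

We choose a homogeneous basis $\{\phi_a\}$ of $\H^*(X)$ containing $1$, whose
members of degree one are nef and form a basis of $\H^2(X,\ZZ)$ modulo torsion.
Theorem~\ref{main:torus} holds for any such choice; for
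Theorem~\ref{main:example} the choice is made in
Subsection~\ref{sub:threefold}. Each $\phi_a$ has a variable $t_a$, and each
$\phi_a$ of degree one has also a Novikov variable $q_a$. A curve class $\beta$
is recorded by the monomial $\prod q_a^{\phi_a\cdot\beta}$. Set
\[
R=\CC[[q,t]],\qquad A=\H^*(X)\otimes R ,
\]
and give $A$ the big quantum product. We write $A[1/q]$ for the result of
inverting all the Novikov variables.

\begin{definition}
The \emph{discriminant} is $\Delta=\det\bigl(\tr(\phi_a\phi_b)\bigr)\in R$. We
say that $A$ is \emph{generically semisimple} if $\Delta\neq0$. In this case
the \emph{components of the caustic} are the prime divisors of $\Delta$ other
than the $q_a$, and $\Delta$ is \emph{reduced} if all of them have multiplicity
one.
\end{definition}

By the divisor equation, for $\phi_a$ of degree one the product depends on
$q_a$ and $t_a$ only through $q_ae^{t_a}$. So none of our statements changes if
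these $t_a$ are set equal to $0$. We do this in Sections~\ref{sec:preliminary}
and~\ref{sec:conic}; there $\partial_a$ means $q_a\,\partial/\partial q_a$ if
$\phi_a$ has degree one, and $\partial/\partial t_a$ otherwise. In
Section~\ref{sec:torus} we keep all the variables, and $\partial_a$ always means
$\partial/\partial t_a$. In both cases the matrices $C_a$ of multiplication by
the $\phi_a$ satisfy
\begin{equation}\label{eq:closed}
\partial_aC_b=\partial_bC_a .
\end{equation}

\subsection{Vector fields}
In Sections~\ref{sec:preliminary} and~\ref{sec:conic} we identify $A$ with the
module of logarithmic vector fields, by sending $\phi_a$ to $\partial_a$. Thus
$A$ carries a Lie bracket. The Lie derivative of the product along $\xi\in A$
is
\[
L_\xi(\alpha,\beta)=[\xi,\alpha\beta]-[\xi,\alpha]\beta-\alpha[\xi,\beta].
\]
The Euler field is $E=c_1(X)+\sum_a(1-\deg\phi_a)\,t_a\phi_a$. We will use the
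identity of Hertling and Manin (\cite{hm}) and the homogeneity of the product:
\begin{equation}\label{eq:hm}
L_{\xi\eta}=\xi L_\eta+\eta L_\xi,\qquad L_E(\alpha,\beta)=\alpha\beta .
\end{equation}
By homogeneity, $\Delta$ is an eigenvector of the derivation $E$.

\section{Preliminary results}\label{sec:preliminary}

\subsection{Derivations}

The first lemma is standard in the theory of $F$-manifolds
(\cite[Chapter~2]{hertling}). It holds over any completion of the base ring.

\begin{lemma}\label{lem:idempotent}
If $\varepsilon$ is idempotent, then $L_\varepsilon=0$ and
$L_{\varepsilon\xi}=\varepsilon L_\xi$ for all $\xi$.
\end{lemma}

\begin{proof}
By \eqref{eq:hm} we have $L_\varepsilon=2\varepsilon L_\varepsilon$, and
$1-2\varepsilon$ is a unit. Now apply \eqref{eq:hm} again.
\end{proof}

We also need two classical facts from commutative algebra.

\begin{lemma}[{\cite[Lemma~4]{zariski}}]\label{lem:zariski}
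Let $O$ be a complete noetherian local $\mathbb{Q}$-algebra, $y$ an element of
its maximal ideal, and $\partial$ a derivation of $O$ with $\partial y=1$. Then
$O=O'[[y]]$, where $O'=\ker\partial\simeq O/(y)$.
\end{lemma}

\begin{lemma}[\cite{seidenberg}]\label{lem:seidenberg}
If a derivation of a noetherian $\mathbb{Q}$-algebra preserves an ideal, then
it preserves each of its minimal primes.
\end{lemma}

\subsection{Normality and the caustic}

The following is a variant of Hertling's description of $F$-manifolds with
smooth spectrum (\cite[Chapter~5]{hertling}).

\begin{proposition}\label{prop:normal}
The ring $A[1/q]$ is normal if and only if $\Delta$ is nonzero and reduced. In
this case the algebra at the geometric generic point of any component of the
caustic has $N-1$ local factors.
\end{proposition}

\begin{proof}
An order over a discrete valuation ring whose discriminant has valuation at
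most one is maximal. Since $A$ is free over $R$, this gives one implication.

Conversely, assume that $A[1/q]$ is normal; then $\Delta\ne0$. Let $(f)$ be a
component of the caustic, and $O$ the strict henselization of $R_{(f)}$. Then
\[
A\otimes O=\prod_i O[z_i],\qquad z_i^{m_i}=f,
\]
and $\Delta$ has valuation $\sum_i(m_i-1)$. We must show that this is at most
one.

Denote by $\xi_i$ the $i$-th component of $\xi\in A\otimes O$. Vector fields
extend to derivations of the fraction field of $O[z_i]$. The diagonal entries
of \eqref{eq:closed} in a basis of idempotents give
$\partial_a(\phi_b)_i=\partial_b(\phi_a)_i$, and hence
\begin{equation}\label{eq:closedform}
\xi(\eta_i)-\eta(\xi_i)=[\xi,\eta]_i
\end{equation}
for all $\xi$ and $\eta$. Since the Novikov variables are units in $O$, we can
choose $\eta$ so that $\eta(f)$ is a unit.

Suppose that $\xi(f)\in(f)$. Then $\xi$ preserves $O[z_i]$, so
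$\eta(\xi_i)\in O[z_i]$ by \eqref{eq:closedform}. Write
$\xi_i=\sum_{j<m_i}c_jz_i^j$ with $c_j\in O$. We have
\[
\eta(\xi_i)=\sum_{j<m_i}\Bigl(\eta(c_j)+\frac{j\,c_j\,\eta(f)}{m_i\,f}\Bigr)z_i^j,
\]
so $c_j\in(f)$ for all $j>0$. Thus in $A\otimes O/(f)$ the hyperplane defined by
$\xi(f)=0$ is contained in the span of the idempotents, and this span has
codimension $\sum_i(m_i-1)$.
\end{proof}

\section{Conic bundles with a rational discriminant curve}\label{sec:conic}

This section is devoted to the proof of Theorem~\ref{main:example}.

\subsection{The threefold}\label{sub:threefold}

Take an irreducible rational nodal plane curve of even degree $d\ge6$. It has
$\delta=\binom{d-1}{2}$ nodes. Let $Y$ be the blowup of $\PP^2$ at the nodes,
$\ell$ the class of a line, $e_1,\dots,e_\delta$ the exceptional classes, and
$D\simeq\PP^1$ the proper transform of the curve. Then $D=d\ell-2\sum e_i$ is
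divisible by $2$ in the Picard group, and
\begin{equation}\label{eq:kappa}
D^2=-d^2+6d-4\neq0,\qquad
\kappa:=-K_Y-\tfrac12D=\bigl(3-\tfrac d2\bigr)\ell .
\end{equation}
For $d=6$ this is a Coble surface, and $\kappa=0$.

Let $L=\cO(\frac12D)$, let $f$ be a section of $L^2$ defining $D$, and let
\[
X=\{xy=fz^2\}\subseteq\PP(L\oplus L\oplus\cO).
\]
This is a smooth conic bundle over $Y$. We use the same symbol for a class on
$Y$ and for its pullback to $X$; in particular, $\pt$ is the class of a point
of $Y$. There are two disjoint sections $S_1=\{x=z=0\}$ and $S_2=\{y=z=0\}$.
The inverse image of $D$ has two components $D_1=\{x=f=0\}$ and
$D_2=\{y=f=0\}$, and $S_i$ meets $D_j$ only if $i=j$. Contracting $D_2$
presents $X$ as the blowup of a $\PP^1$-bundle over $Y$ along a copy of $D$. So
$X$ is rational, and $\H^*(X)$ has dimension $2(\delta+3)+2$ and is generated by
divisors.

The divisors of $x/z$ and of its relative logarithmic differential give
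\begin{equation}\label{eq:classes}
D_1=\tfrac12D-S_1+S_2,\qquad D_2=\tfrac12D+S_1-S_2,\qquad
c_1(X)=-K_Y+S_1+S_2 .
\end{equation}

As a nef basis of $\H^2(X,\ZZ)$ we take the classes $\ell$ and $\ell-e_i$,
whose Novikov variables we call $Q_0,\dots,Q_\delta$, together with
$S_1+\alpha$ and $S_2+\alpha$ for a sufficiently ample class $\alpha$ on $Y$,
whose Novikov variables we call $q_1$ and $q_2$. A line $\Gamma_i$ of the ruling
of $D_i$ is recorded by the monomial $q_i$, and $c_1(X)\cdot\Gamma_i=1$.

\begin{proposition}\label{prop:semisimple}
The quantum cohomology of $X$ is generically semisimple.
\end{proposition}

\begin{proof}
For $Y$ this is a theorem of Bayer (\cite{bayer}). After an extension of the
Novikov ring and an invertible formal change of the variables $t$, the quantum
cohomology of a $\PP^1$-bundle over $Y$ is the product of two copies of that of
$Y$ (\cite{ik}). In the same sense, the quantum cohomology of a blowup along a
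smooth center of codimension two is the product of those of the original
variety and of the center (\cite{iritani-blowup}). Here the center is $\PP^1$.
\end{proof}

By the dimension axiom, in each structure constant the coefficient of a
monomial in $Q$ and $t$ is a homogeneous polynomial in $q_1$ and $q_2$. So the
product is defined over the noetherian ring
\[
P=\CC[q_1,q_2][[Q,t]],
\]
of which $R$ is a completion. We will work first at the maximal ideal
\[
\fm=(q_1-1,\,q_2-1,\,Q,\,t).
\]
Let $\widehat P$ be the completion of $P$ at $\fm$, and set
$\widehat A=\H^*(X)\otimes\widehat P$ and $A_0=\widehat A/\fm\widehat A$.

\subsection{The product along the fibers}

Only the curves contained in fibers of $X\to Y$ contribute to $A_0$.

\begin{lemma}\label{lem:fiber}
The algebra $A_0$ has a local factor $B_0$ of dimension $\delta+5$ with the
following properties.
\begin{enumerate}[\upshape (i)]
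\item In $B_0$ we have $c_1(X)=\kappa-2$.
\item $B_0$ is generated as an $\H^*(Y)$-algebra by an element $v$ such that
\[
v^2=\tfrac12D,\qquad v\cdot\pt=0,\qquad v^4\neq0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a curve in a fiber, all the evaluation maps have the same composite with
the projection to $Y$. Hence a class from $Y$ can be moved from one insertion
to another, and by the fundamental class axiom it acts on $A_0$ by cup product.
So $A_0$ is an $\H^*(Y)$-algebra.

The lines of class $\Gamma_i$ have normal bundle $\cO\oplus\cO(-1)$ and sweep
out $D_i$ once. The only curve in a fiber that passes through a general point
is the fiber itself, whose class is $F=\Gamma_1+\Gamma_2$. By the dimension
axiom and the divisor equation, the product of two divisors in $A_0$ is
therefore
\[
ab=a\smile b+\sum_{i=1}^2(a\cdot\Gamma_i)(b\cdot\Gamma_i)D_i+(a\cdot F)(b\cdot F).
\]
We have $S_i\cdot\Gamma_j=\delta_{ij}$, $D_2\cdot\Gamma_1=1$ and
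$D_2\cdot F=0$. So in $A_0$
\[
S_1S_2=1,\qquad S_1D_2=D_1 .
\]
Put $S=S_1$. By \eqref{eq:classes} the second relation becomes
\begin{equation}\label{eq:relation}
(S-1)\bigl(\tfrac12D+S^{-1}(S+1)^2\bigr)=0 .
\end{equation}

Since $\H^*(X)$ is generated by divisors and the quantum corrections lower the
degree, $S$ generates $A_0$ over $\H^*(Y)$. As $D$ is nilpotent,
\eqref{eq:relation} gives $A_0=B_0\times B_0'$, where $S+1$ is nilpotent in
$B_0$ and $S=1$ in $B_0'$.

From $\pt\cdot D_1=0$ we get $\pt\,(S-1)(S+1)=0$, while the two classes
$\pt\,(S\pm1)$ are nonzero. So $\pt$ is nonzero in both factors, and
$\pt\,(S+1)=0$ in $B_0$. The surjection $\H^*(Y)\to B_0'$ is nonzero on the
socle, hence bijective. It follows that $\dim B_0=\delta+5$.

In $B_0$ relation \eqref{eq:relation} says that $S+S^{-1}=-2-\frac12D$; together
with \eqref{eq:classes} this proves~(i). The element $-S$ is unipotent in
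$B_0$, so we can set $v=(S+1)(-S)^{-1/2}$. This generates the same subalgebra
as $S$. We have $v^2=\frac12D$ and $v\cdot\pt=0$, and $v^4$ is a nonzero
multiple of $\pt$ by \eqref{eq:kappa}.
\end{proof}

The structure of $B_0$ leaves no freedom in the eigenvalues of a grading.

\begin{lemma}\label{lem:weights}
Let $\theta$ be a derivation of $B_0$ such that $\theta(\alpha)=\alpha$ for all
$\alpha\in\H^2(Y)$. Then $0$ and $\frac12$ are simple eigenvalues of $\theta$,
and all the others lie in $\{1,\frac32,2\}$.
\end{lemma}

\begin{proof}
We may replace $\theta$ by its semisimple part. Give $v$ weight $\frac12$ and
$\H^2(Y)$ weight~$1$. By Lemma~\ref{lem:fiber}~(ii), every monomial of weight
greater than $2$ vanishes. The ideal $J$ generated by $\H^2(Y)$ is preserved by
$\theta$. It does not contain $v$, because $v^4\ne0$; so
$B_0/J=\CC[v]/(v^2)$. Hence $\theta$ has an eigenvector $w\equiv v\pmod J$.

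Now $w^4=v^4$ is a nonzero multiple of $\pt$, which has eigenvalue $2$; so $w$
has eigenvalue $\frac12$. The monomials in $w$ and $\H^2(Y)$ span $B_0$, and
those of weight greater than $2$ vanish. The nonzero ones in $J$ have
eigenvalue at least $1$, and the lemma follows.
\end{proof}

\subsection{An Euler field for one factor}

Let $\varepsilon\in\widehat A$ be the idempotent that lifts the identity of
$B_0$. Set
\[
B=\widehat A/(1-\varepsilon)\widehat A ;
\]
this is a free $\widehat P$-algebra of rank $\delta+5$. Consider the vector
field
\[
\xi=\varepsilon(E+2)+(1-\varepsilon)\kappa=\kappa+\varepsilon(E+2-\kappa).
\]
Here $\kappa$ is the field $(3-\frac d2)\,Q_0\,\partial/\partial Q_0$. By
Lemma~\ref{lem:fiber}~(i) we have
\begin{equation}\label{eq:vanishing}
\xi-\kappa\in\fm\,\varepsilon\widehat A .
\end{equation}
In particular the derivation $\xi$ preserves $\fm$.

\begin{proposition}\label{prop:euler}\hfil
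\begin{enumerate}[\upshape (i)]
\item The operator $\theta=\ad\xi+1$ induces a derivation of $B$ that extends
the derivation $\xi$ of $\widehat P$. Its eigenvalues on $B_0$ are as in
Lemma~\ref{lem:weights}.
\item On $\fm/\fm^2$ the operator $\xi$ has the simple eigenvalues $1$ and
$\frac12$. All its other eigenvalues are real and at most $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:idempotent} we have
$L_\xi=\varepsilon L_E+(1-\varepsilon)L_\kappa$. So \eqref{eq:hm} gives
\[
\theta(\alpha\beta)\equiv\theta(\alpha)\beta+\alpha\theta(\beta)
\pmod{(1-\varepsilon)\widehat A}.
\]
Taking $\alpha=1-\varepsilon$ and $\beta\in(1-\varepsilon)\widehat A$, we see
that $\theta$ preserves $(1-\varepsilon)\widehat A$. Hence it induces a
derivation of $B$. This extends $\xi$, because
$\theta(g\alpha)=\xi(g)\alpha+g\theta(\alpha)$ for $g\in\widehat P$.

Using \eqref{eq:vanishing}, write $\xi=\kappa+\sum g_j\eta_j$ with $g_j\in\fm$
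and $\eta_j\in\varepsilon\widehat A$. The constant fields $\alpha\in\H^*(X)$
commute with $\kappa$, so
\[
[\xi,\alpha]\equiv-\sum\alpha(g_j)\,\eta_j\pmod{\fm\widehat A}.
\]
This shows that $\ad\xi$ maps $A_0$ into $\varepsilon A_0$. It also shows that
$\ad\xi$ vanishes on $\H^2(Y)\subseteq A_0$, since these classes are the linear
combinations of the fields $Q_j\,\partial/\partial Q_j$. So
Lemma~\ref{lem:weights} applies, and (i) is proved. Furthermore, $\ad\xi$ has
on $A_0$ the simple eigenvalues $-1$ and $-\frac12$, and the others are
nonnegative.

The pairing $(\alpha,g)\mapsto\alpha(g)\bmod\fm$ is a duality between
$A_0/\H^2(Y)$ and the quotient of $\fm/\fm^2$ by the span of the $Q_j$. Under
this duality $\xi$ is the transpose of $-\ad\xi$. On the span of the $Q_j$ the
eigenvalues of $\xi$ are $3-\frac d2\le0$ and $0$, by \eqref{eq:vanishing}.
This proves~(ii).
\end{proof}

Here is the key point.

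\begin{proposition}\label{prop:divisor}
There is a prime $\widehat\fp\subseteq\widehat P$ of height one, containing no
Novikov variable, such that the fiber of $B$ at $\widehat\fp$ is the direct sum
of the scalars and of an ideal whose fifth power is zero.
\end{proposition}

\begin{proof}
Let $B^0\subseteq B$ be the kernel of the trace. It is a direct summand of $B$,
complementary to the scalars. Let $I\subseteq\widehat P$ be the ideal generated
by the coordinates of all products of five elements of $B^0$. We need a prime
$\widehat\fp$ of height one that contains $I$ and no Novikov variable; for then
in the fiber at $\widehat\fp$ the image of $B^0$ is the nilradical.

Take the semisimple parts of $\xi$ on $\widehat P/\fm^k$ and of $\theta$ on
$B/\fm^kB$, and pass to the limit over $k$. We obtain compatible derivations of
$\widehat P$ and of $B$, whose eigenvalues we call weights. By
Proposition~\ref{prop:euler} there is a regular system of parameters of
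$\widehat P$ made of eigenvectors. Exactly two of them have positive weight; we
call them $x$, of weight $\frac12$, and $y$, of weight $1$. Every eigenvector of
positive weight in $\widehat P$ is a series in monomials of that weight, so it
lies in $(x,y)$.

Likewise $B$ has a basis of eigenvectors $b_0=1,b_1,\dots,b_{\delta+4}$, with
weights $a_0=0$ and $\frac12\le a_i\le2$ for $i>0$. The coefficient of $b_k$ in
$b_ib_j$ has weight $a_i+a_j-a_k$. So modulo $(x,y)$ the product $b_ib_j$
involves only the $b_k$ with $a_k\ge a_i+a_j$. Thus in $B/(x,y)B$ the $b_i$
with $i>0$ span an ideal whose fifth power is zero. This ideal must be the
kernel of the trace, and we conclude that
\[
I\subseteq(x,y).
\]

It remains to eliminate $y$. By Lemma~\ref{lem:idempotent}, $\ad\varepsilon$ is
a derivation of $\widehat A$ extending the derivation $\varepsilon$ of
$\widehat P$. It induces a derivation of $B$, which is compatible with the
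trace and so preserves $B^0$. Hence $\varepsilon(I)\subseteq I$.

On the other hand, the class of $\varepsilon$ spans the eigenspace of $\ad\xi$
on $A_0$ for the eigenvalue $-1$. By the duality used in the proof of
Proposition~\ref{prop:euler}, $\varepsilon(y)$ is a unit.
Lemma~\ref{lem:zariski}, applied to $\varepsilon(y)^{-1}\varepsilon$, gives
$\widehat P=P'[[y]]$, with $I$ preserved by $\partial/\partial y$. By Taylor's
formula, $I$ is generated by $I\cap P'$. If $x'\in P'$ is the constant term of
$x$, then
\[
I\cap P'\subseteq(x,y)\cap P'=x'P' .
\]
So we can take $\widehat\fp=(x')$. This is prime, because the linear part of
$x'$ has the form $x+cy$. It contains no $Q_j$, because the classes of the $Q_j$
in $\fm/\fm^2$ have weight at most $0$; and $q_1$ and $q_2$ are units.
\end{proof}

\subsection{Back to the origin}

\begin{proof}[Proof of Theorem~\ref{main:example}]
Part~(i) is Proposition~\ref{prop:semisimple}.

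Let $\fp=\widehat\fp\cap P$. Since $\widehat P$ is flat over $P$, the prime
$\fp$ has height at most one. By Proposition~\ref{prop:divisor}, it contains no
Novikov variable, and the geometric fiber of the quantum cohomology at $\fp$
has a local factor of the kind described in~(ii). In particular $\fp$ contains
$\Delta\neq0$, so it is a minimal prime of $(\Delta)$.

The Euler field preserves $(\Delta)$, hence it preserves $\fp$ by
Lemma~\ref{lem:seidenberg}. It induces the usual grading on
$P/(Q,t)=\CC[q_1,q_2]$. The image of $\fp$ in this ring is therefore a
homogeneous ideal, and it is proper because $\fp\subseteq\fm$. So $\fp$ is
contained in the maximal ideal $(q_1,q_2,Q,t)$.

The completion $R$ of $P$ at this ideal then has a prime of height one lying
over $\fp$. This is a component of the caustic, and it has the property
required in~(ii). The last assertion follows from
Proposition~\ref{prop:normal}, since $A$ is Cohen--Macaulay.
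\end{proof}

\section{Torus actions with finitely many one-dimensional orbits}\label{sec:torus}

In this section $T$ is a torus acting on $X$ as in Theorem~\ref{main:torus}.
The hypothesis implies that the fixed locus of any subtorus of codimension one
is a disjoint union of points and projective lines.

Write $\H_T^*(\mathrm{point})=\CC[\lambda]$, and lift the $\phi_a$ to a basis of
$\H^*_T(X)$. The equivariant quantum cohomology $A_T$ is a free algebra over
$R_T=\CC[[\lambda,q,t]]$, and $A_T/(\lambda)=A$. By the localization theorem,
$A_T$ is generically \'etale over $R_T$. So the derivations of $R_T$ extend
uniquely to the total ring of fractions of $A_T$, and we use these extensions
throughout. For a cocharacter $k$ of $T$ we denote by $\partial_k$ the
derivative with respect to $\lambda$ in the direction $k$.

\subsection{Seidel elements}

We use the following properties of shift operators (\cite[Section~3]{iritani-shift}).
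For each cocharacter $k$ there is a matrix $\Sigma_k(\lambda,z)$ with entries in
$\CC[\lambda,z][[q,t]]$ such that
\begin{equation}\label{eq:shift}
z\,\partial_a\Sigma_k+C_a(\lambda)\,\Sigma_k-\Sigma_k\,C_a(\lambda-zk)=0 ,
\end{equation}
and $\Sigma_k(\lambda,0)\,\Sigma_{-k}(\lambda,0)$ is a monomial in $q$ times the
identity.

\begin{lemma}\label{lem:seidel}
For each $k$ there is an element $s_k\in A_T$, invertible in $A_T[1/q]$, such
that $\partial_as_k=-s_k\,\partial_k\phi_a$ for all $a$.
\end{lemma}

\begin{proof}
At $z=0$ equation \eqref{eq:shift} says that $\Sigma_k(\lambda,0)$ commutes with
all the $C_a$; so it is multiplication by an element $s_k$. Now take the
coefficient of $z$ in \eqref{eq:shift}, and look at its diagonal entries in a
basis of idempotents over an algebraic closure of the fraction field of $R_T$.
The commutator with $C_a$ contributes nothing, and we get the formula.
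\end{proof}

\subsection{Reduction to subtori of codimension one}

\begin{proposition}\label{prop:equivariant}
The ring $A_T$ is normal.
\end{proposition}

\begin{proof}
Since $A_T$ is free over $R_T$, it is enough to check normality over each prime
$(f)\subseteq R_T$ of height one. The series $f(\lambda,0,0)$ lies in a prime
$\fq$ of $\CC[[\lambda]]$ of height at most one. Let $O$ be the completed local
ring of $R_T$ at $(\fq,q,t)$. This prime contains $f$, so it suffices to show
that $A_T\otimes O$ is normal.

The characters of $T$ that lie in $\fq$ span a subgroup of rank at most one. By
the localization theorem and Hensel's lemma, $A_T\otimes O$ is a product of
copies of $O$ and of algebras of rank two. The latter correspond to the
invariant curves $\Gamma\simeq\PP^1$ whose weight $\beta$ generates $\fq$.
Modulo $q$ the product is the cup product, so such a factor has the form
\[
O[y]/(y^2-h),\qquad h\equiv\beta^2\pmod q .
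\]
The ring $O$ is regular, with parameters $\beta$, $q$ and $t$, and the factor is
normal if $h$ is square-free.

Suppose that it is not. As $h$ has order two, it is a unit times a square; so
$h=g^2$ with $g\equiv\beta\pmod q$. Sending $y$ to $\pm g$, we get two
homomorphisms $\chi_\pm\colon A_T\to O$ that agree modulo $g$. Modulo $(q,t)$
they are the restrictions to the two fixed points of $\Gamma$.

Choose $k$ with $\langle\beta,k\rangle\neq0$. Each of the $\chi_\pm(s_k)$ is a
unit times a monomial in $q$. They are congruent modulo $g$, and the $q_a$ are
part of a regular system of parameters of $O/(g)$; so the two monomials are
equal. Therefore
\[
\rho=\chi_+(s_k)/\chi_-(s_k)\in1+gO .
\]
Since $g\equiv\beta\pmod q$, all the $\partial_a\rho$ lie in the maximal ideal
of $O$.

On the other hand, choose $\phi_a$ of degree one with
$\phi_a\cdot\Gamma\neq0$. By Lemma~\ref{lem:seidel},
\[
\frac{\partial_a\rho}{\rho}
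=-\partial_k\bigl(\chi_+(\phi_a)-\chi_-(\phi_a)\bigr)
\equiv\pm(\phi_a\cdot\Gamma)\,\langle\beta,k\rangle\pmod{(q,t)} .
\]
This is a unit, and we have reached a contradiction.
\end{proof}

\subsection{Forgetting the action}

Normality is not in general inherited by a fiber. In our case it is, because
the family is formally trivial in the direction of $\lambda$.

\begin{lemma}\label{lem:derivation}
For each $k$ there is a derivation $D_k$ of $A_T[1/q]$ that agrees with
$\partial_k$ on $\CC[\lambda]$.
\end{lemma}

\begin{proof}
Write $s_k=\sum_as^a\phi_a$ with $s^a\in R_T$, and consider the derivation
\[
D_k=\partial_k+s_k^{-1}\sum_as^a\partial_a
\]
of the total ring of fractions. It maps $R_T$ into $A_T[1/q]$. The diagonal
entries of \eqref{eq:closed} give $\partial_a\phi_b=\partial_b\phi_a$; together
with Lemma~\ref{lem:seidel}, this yields
\[
D_k\phi_b=s_k^{-1}\Bigl(-\partial_bs_k+\sum_as^a\,\partial_b\phi_a\Bigr)
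=-s_k^{-1}\sum_a(\partial_bs^a)\,\phi_a .
\]
So $D_k$ preserves $A_T[1/q]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:torus}]
Let $\fp$ be a prime of $A[1/q]$, and let $O$ be the completed local ring of
$A_T$ at its inverse image. Since $A_T$ is excellent, $O$ is normal by
Proposition~\ref{prop:equivariant}.

Let $\lambda_1,\dots,\lambda_r$ be a basis of the characters of $T$, and
$k_1,\dots,k_r$ the dual basis. The derivations of Lemma~\ref{lem:derivation}
extend to $O$ and satisfy $D_{k_i}\lambda_j=\delta_{ij}$. Applying
Lemma~\ref{lem:zariski} $r$ times, we get
\[
O\simeq\bigl(O/(\lambda)\bigr)[[\lambda_1,\dots,\lambda_r]] .
\]
Hence $O/(\lambda)$, which is the completion of $A_\fp$, is normal. So $A[1/q]$
is normal, and the remaining assertions follow from
Proposition~\ref{prop:normal}.
\end{proof}

\end{document}
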